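\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Wr}{wr}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Basic coset geometries from convex cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giudici, Pearce and Praeger showed that every O'Nan-Scott type occurs for a flag-transitive group on a thick geometry of any prescribed rank, with the same faithful primitive action on the elements of each type. We give a short proof of their theorem. Such a geometry exists whenever the permutation domain carries an invariant metric with a large, suitably symmetric, convex cube. Two cubes for the Hamming metric account for seven of the eight O'Nan-Scott types, and the natural action of a symmetric group accounts for the eighth.
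\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The description of geometries by cosets of subgroups is due to Tits \cite{Tits}. Quotients of such geometries were investigated in \cite{CGP,GLPP}, where the study of pregeometries without non-degenerate imprimitive quotients was reduced to the case of a group acting faithfully and primitively on the elements of each type. Finite primitive groups fall into eight O'Nan-Scott types, and Giudici, Pearce and Praeger \cite{GPP} proved that none of these types forces a bound on the rank. Our aim is to give a simpler proof of that result. The terminology is recalled in Section~\ref{prelim}.

\subsection{Uniform geometries and convex cubes}

Let $G$ be a permutation group on a finite set $\Omega$. Following \cite{GPP}, a \emph{$G^\Omega$-uniform geometry} is a thick geometry whose rank $2$ truncations are connected, and on which $G$ acts flag-transitively in such a way that the elements of each type form a copy of the $G$-set $\Omega$.

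\begin{theorem}[{\cite[Theorem 1.1]{GPP}}]\label{main}
Given an integer $k\geq1$ and any one of the eight O'Nan-Scott types, there is a primitive permutation group $G$ of this type, on a set $\Omega$, for which a $G^\Omega$-uniform geometry of rank $k$ exists.
\end{theorem}

We prove Theorem~\ref{main} in Section~\ref{mainproof}. The proof in \cite{GPP}, which is the only earlier one known to us, raises the rank one step at a time. At each step an intersection of point stabilisers must be shown to be transitive on an intersection of their orbits, and this takes a separate calculation for each family of groups. We avoid the induction and these calculations by means of the following notion. Here $[n]=\{1,\dots,n\}$ and $\sd$ denotes symmetric difference.

\begin{definition}\label{cubedef}
A \emph{convex $n$-cube} for $G$ is a family of points $x_U\in\Omega$, indexed by the subsets $U$ of $[n]$, such that the following hold for some $G$-invariant metric $d$ on $\Omega$.
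\begin{itemize}
\item[(C1)] $d(x_U,x_V)=|U\sd V|$ for all $U,V$.
\item[(C2)] If $y\in\Omega$ and $d(x_U,y)+d(y,x_V)=d(x_U,x_V)$ for some $U,V$, then $y=x_W$ for some $W$.
\item[(C3)] For each $\sigma\in S_n$ there is $g\in G$ with $(x_U)^g=x_{U^\sigma}$ for all $U$.
\end{itemize}
\end{definition}

\begin{theorem}\label{cubethm}
Let $k\geq1$, and let $G$ be a primitive group on $\Omega$ having a convex $(2k+1)$-cube. Then there is a $G^\Omega$-uniform geometry of rank $k$.
\end{theorem}

The idea is to choose a chamber along a geodesic of the cube. Once the two ends of a flag have been moved into the cube, convexity puts the whole flag there. The flag is then a chain of subsets of $[n]$, and $S_n$ is transitive on chains with given cardinalities. The details are in Section~\ref{generic}, and the two cubes that we need are in Sections~\ref{product} and~\ref{diagonal}.

Much of the choice of examples comes from \cite{GPP}. We take from there the almost simple example (Construction 3.5), the chamber of even initial segments and the way of obtaining thickness from it (Construction 4.3 and Lemma 4.7), and the use of $A_m\times A_m$ with and without inversion (Construction 5.1 and Remark 5.4). No result of \cite{GPP} is assumed. Fixing the ends of a geodesic and then permuting coordinates is also how Hua \cite[Section 3.4]{Hua} reproves that Hamming graphs are geodesic-transitive, a fact from \cite{DJLP}. What we add is that convexity makes this argument apply to flags, with no distance-transitivity assumption, and that it then treats product actions and diagonal actions at once.

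\section{Preliminaries}\label{prelim}

All sets and groups are finite, and groups act on the right.

\subsection{Pregeometries}

A \emph{pregeometry} of \emph{rank} $k$ is a set of elements, partitioned into nonempty classes called \emph{types} $1,\dots,k$, with a reflexive symmetric \emph{incidence} relation $\ast$ under which distinct elements of one type are never incident. Sets of pairwise incident elements are \emph{flags}, and flags meeting every type are \emph{chambers}. We have a \emph{geometry} if every flag extends to a chamber, and it is \emph{thick} if every flag other than a chamber extends to at least three. The \emph{rank $2$ truncations} are the bipartite incidence graphs on the elements of two distinct types. A group preserving types and incidence is \emph{flag-transitive} if, for each $J\subseteq[k]$, the flags with set of types $J$ form a single orbit.

\subsection{Primitive permutation groups}\label{primgroups}

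We use the eight O'Nan-Scott types of \cite{Praeger}. Let $G$ be primitive on $\Omega$, let $N$ be a minimal normal subgroup, and let $\omega\in\Omega$. If $N$ is abelian the type is HA. Otherwise $N\cong T^r$ with $T$ nonabelian simple. If $G$ has a second minimal normal subgroup, the type is HS for $r=1$ and HC for $r\geq2$. If it does not, the type is AS for $r=1$, while for $r\geq2$ it is TW if $N_\omega=1$, SD if $N_\omega\cong T$, CD if $N_\omega\cong T^\ell$ with $\ell\geq2$, and PA in the remaining case. We need the following standard examples.

\subsubsection{Diagonal actions}\label{diagaction}
For a nonabelian simple group $T$, let $T\times T$ act on the set $T$ by $y^{(s,t)}=s^{-1}yt$. This action is faithful. A block containing $1$ is a normal subgroup of $T$, so $T\times T$ is primitive, of type HS. The map $\iota\colon y\mapsto y^{-1}$ interchanges the two factors, and $\langle T\times T,\iota\rangle\cong T\Wr S_2$ is primitive of type SD.

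\subsubsection{A twisted wreath product}\label{twisted}
There is a primitive group $A_5^6\rtimes A_6$ of degree $60^6$ whose unique minimal normal subgroup $A_5^6$ is regular \cite[Section 4.7]{DM}. It has type TW.

\subsubsection{Product actions}\label{prodaction}
Let $H$ be a permutation group on $\Delta$ and let $n\geq2$. The group $G=H\Wr S_n$ acts on $\Delta^n$, with $H^n$ acting entrywise and $S_n$ permuting the positions. If $H$ is primitive and not regular, then $G$ is primitive \cite[Lemma 2.7A]{DM}.

The type of $G$ is easily read off. If $H$ has type HA, then $G$ has a nontrivial abelian normal subgroup and so has type HA. Otherwise the socle $M$ of $H$ is a product of nonabelian simple groups, and $M^n$ has trivial centraliser in $G$. The minimal normal subgroups of $G$ are therefore the groups $N^n$ with $N$ minimal normal in $H$, and the stabiliser of $(\delta,\dots,\delta)$ in $N^n$ is $(N_\delta)^n$.

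\subsection{The Hamming metric}

The \emph{Hamming distance} $h(u,v)$ between two tuples of the same length is the number of positions at which they differ. We shall use the fact that
\begin{equation}\label{between}
\parbox{0.8\textwidth}{if $h(u,y)+h(y,v)=h(u,v)$, then in every position $y$ agrees with $u$ or with $v$.}
\end{equation}
Indeed, each position contributes at least as much to the left side as to the right, and a position where $y$ differs from both contributes strictly more.

\section{A generic construction and proof of Theorem~\ref{cubethm}}\label{generic}

We begin with the usual coset pregeometry, written in terms of points, and a routine criterion for it to be uniform.

\begin{constr}\label{orbit}
Let $G$ be transitive on $\Omega$ and let $p_1,\dots,p_k\in\Omega$. The pregeometry $\Gamma(p_1,\dots,p_k)$ has as its elements of type $i$ the pairs $(y,i)$ with $y\in\Omega$, and
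\[
(y,i)\ast(z,j)\quad\Longleftrightarrow\quad (y,z)=(p_i^g,p_j^g)\ \text{ for some } g\in G.
\]
The group $G$ acts by $(y,i)^g=(y^g,i)$. It preserves types and incidence, each type is a copy of the $G$-set $\Omega$, and $K=\{(p_i,i)\mid i\in[k]\}$ is a chamber.
\end{constr}

\begin{lemma}\label{criterion}
Let $G$ be primitive on $\Omega$. Then $\Gamma(p_1,\dots,p_k)$ is a $G^\Omega$-uniform geometry provided that
\begin{itemize}
\item[(a)] every flag is mapped into $K$ by some element of $G$, and
\item[(b)] each $p_i$ has at least three images under the subgroup fixing all $p_j$ with $j\neq i$.
\end{itemize}
\end{lemma}

\begin{proof}
By (a) we have a geometry on which $G$ is flag-transitive. By (b) every proper subset of $K$ lies in at least three chambers, so by (a) the geometry is thick. Let $i\neq j$. By (b), $G_{p_j}$ is not contained in the maximal subgroup $G_{p_i}$, so these two subgroups generate $G$. In the truncation to types $i$ and $j$, both preserve the connected component containing $(p_i,i)$ and $(p_j,j)$. This component is thus $G$-invariant, and so is the whole truncation.
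\end{proof}

\begin{proof}[Proof of Theorem~\ref{cubethm}]
Let $(x_U)$ be a convex $(2k+1)$-cube with metric $d$. We apply Lemma~\ref{criterion} to the points
\[
p_i=x_{[2i]}\qquad(1\leq i\leq k).
\]

Condition (a): Let $\{(y_j,j)\mid j\in J\}$ be a nonempty flag. Since $d$ is $G$-invariant, (C1) gives
\begin{equation}\label{distances}
d(y_i,y_j)=d(p_i,p_j)=2|i-j|\qquad(i,j\in J).
\end{equation}
Put $a=\min J$ and $b=\max J$. As $(y_a,a)\ast(y_b,b)$, after applying an element of $G$ we may assume that $y_a=p_a$ and $y_b=p_b$. For each $j\in J$, \eqref{distances} now says that $d(p_a,y_j)+d(y_j,p_b)=d(p_a,p_b)$. Hence $y_j=x_{U_j}$ for some set $U_j$, by (C2).

By (C1) and \eqref{distances}, $U_j$ differs from $[2a]$ in $2(j-a)$ elements and from $[2b]$ in $2(b-j)$ elements. The first fact gives $|U_j|\leq2j$ and the second gives $|U_j|\geq2j$. So for $i<j$ in $J$ we have
\[
|U_i\sd U_j|=2(j-i)=|U_j|-|U_i|,
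\]
which means that $U_i\subset U_j$. The sets $U_j$ thus form a chain with $|U_j|=2j$, and some $\sigma\in S_{2k+1}$ maps every $U_j$ to $[2j]$. The element of $G$ supplied by (C3) maps every $y_j$ to $p_j$.

Condition (b): The $3$-cycle $(2i-1,2i,2i+1)$ fixes the set $[2j]$ for each $j\neq i$, and its powers carry $[2i]$ to three different sets. Now apply (C3), noting that distinct sets index distinct points by (C1).
\end{proof}

\section{A cube for product actions}\label{product}

\begin{lemma}\label{productcube}
Let $H$ be any permutation group on a set $\Delta$ with $|\Delta|\geq2$. Then $H\Wr S_n$, acting on $\Delta^n$, has a convex $n$-cube.
\end{lemma}

\begin{proof}
The group preserves the Hamming metric $d=h$. Choose $\alpha\neq\beta$ in $\Delta$, and let $x_U$ have entry $\alpha$ at the positions in $U$ and $\beta$ elsewhere. Then (C1) is clear, (C2) holds by \eqref{between}, and the subgroup $S_n$ provides (C3).
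\end{proof}

\section{A cube for types HS and SD}\label{diagonal}

\begin{lemma}\label{diagonalcube}
Let $n\geq2$ and $T=A_{4n}$. Then each of the groups $T\times T$ and $\langle T\times T,\iota\rangle$, acting on $T$ as in~{\rm\ref{diagaction}}, has a convex $n$-cube.
\end{lemma}

\begin{proof}
Regard a permutation as the tuple of its values, and put $d=h/3$. Then $h(y,z)$ is the number of points moved by $yz^{-1}$. Applying $(s,t)$ to both $y$ and $z$ replaces $yz^{-1}$ by a conjugate, and applying $\iota$ replaces it by a conjugate of its inverse. So both groups preserve $d$. Define
\[
c_j=(4j-3,\,4j-2,\,4j-1)\quad(j\in[n]),\qquad x_U=\prod_{j\in U}c_j .
\]

(C1): The permutation $x_Ux_V^{-1}$ is a product of $|U\sd V|$ disjoint $3$-cycles.

(C2): Let $y$ be as in (C2). By \eqref{between}, $y$ fixes each point $4j$, and it sends each point $r$ of the cycle $c_j$ to $r$ or to $r^{c_j}$. If $y$ moves $r$, then by injectivity it cannot fix $r^{c_j}$. So $y$ either fixes all three points of $c_j$ or agrees with $c_j$ on all three. Hence $y=x_W$ for some $W$.

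(C3): Given $\sigma\in S_n$, let $s$ map $4j-e$ to $4j^\sigma-e$ for $j\in[n]$ and $0\leq e\leq3$. Then $s$ consists of four disjoint copies of $\sigma$, so $s\in T$. Since $s^{-1}c_js=c_{j^\sigma}$, the element $(s,s)$ maps $x_U$ to $x_{U^\sigma}$.
\end{proof}

\begin{remark}
The chamber in \cite[Construction 5.1]{GPP} is built from the double transpositions $(4j-3,4j-2)(4j-1,4j)$. Their products do not satisfy (C2), because $(1,2)(5,6)$ lies between the identity and $(1,2)(3,4)(5,6)(7,8)$. This is the reason for using $3$-cycles.
\end{remark}

\section{Proof of Theorem~\ref{main}}\label{mainproof}

Fix $k\geq1$ and put $n=2k+1$.

\medskip\noindent
\textsc{Type AS}: Let $G=S_{k+4}$ act on $\Omega=[k+4]$, and take $p_i=i$ in Construction~\ref{orbit}. The members of a flag involve distinct points of $\Omega$, so condition (a) of Lemma~\ref{criterion} holds. Condition (b) holds with five images. Thus $\Gamma(p_1,\dots,p_k)$ is a $G^\Omega$-uniform geometry of rank $k$.

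\medskip\noindent
\textsc{Types HS and SD}: The two groups in Lemma~\ref{diagonalcube} are primitive of types HS and SD respectively, and each has a convex $n$-cube. Theorem~\ref{cubethm} applies.

\medskip\noindent
\textsc{Types HA, PA, HC, CD and TW}: Let $G=H\Wr S_n$ in product action, where $H$ is one of the non-regular primitive groups in the following table.
\begin{center}
\medskip
\begin{tabular}{lcc}
\hline
$H$ & Type of $H$ & Type of $G$\\
\hline
$S_3$ on $3$ points & HA & HA\\
$S_5$ on $5$ points & AS & PA\\
$A_5\times A_5$ as in \ref{diagaction} & HS & HC\\
$A_5\Wr S_2$ as in \ref{diagaction} & SD & CD\\
$A_5^6\rtimes A_6$ as in \ref{twisted} & TW & TW\\
\hline
\end{tabular}
\medskip
\end{center}
By~\ref{prodaction}, $G$ is primitive of the type shown. It has a convex $n$-cube by Lemma~\ref{productcube}, so Theorem~\ref{cubethm} applies again. All eight types are now covered. \qed

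\end{document}
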